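\documentclass[10pt]{amsart}

\usepackage{amssymb,amsbsy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\newenvironment{pf}{\begin{proof}}{\end{proof}}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\numberwithin{equation}{section}

\begin{document}

\title[Galois actions and jumps for Jacobians]{Galois actions and jumps for Jacobians:\\ a short proof of Halle's theorem}
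\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cX$ be a strict normal crossings model of a curve of index one over a complete discrete valuation ring with algebraically closed residue field, and let $\cY$ be the minimal desingularization of a tame base change of $\cX$. Halle proved that the Galois representation on $H^1(\cY_k,\cO_{\cY_k})$ is determined by the combinatorics of $\cX_k$, and hence that so are the jumps in Edixhoven's filtration of the N\'eron model of the Jacobian.

We give a short proof, valid for every tame extension. Each eigenspace is identified with a cohomology group on $\cX$, whose dimension comes from the ordinary Riemann--Roch formula. No description of $\cY$, fixed point formula, duality or logarithmic geometry is used. The explicit formula for the jumps and the bound on their denominators follow directly.
\end{abstract}

\maketitle

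\section{Introduction}

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$ of characteristic $p\geq 0$, and let $X/K$ be a smooth, projective, geometrically connected curve of genus $g>0$. We fix an \emph{SNC-model} $\cX$ of $X$: a regular scheme, flat and projective over $S=\Spec(R)$, with generic fiber $X$ and with special fiber $\cX_k=\sum_v m_vC_v$ a strict normal crossings divisor. Its \emph{combinatorial data} are the dual graph of $\cX_k$, the multiplicities $m_v$ and the genera $g_v$ of the components $C_v$.

\subsection{Halle's theorem}
Let $K'/K$ be a tame extension of degree $n$, with ring of integers $R'$, and let $\cY$ be the minimal desingularization of the normalization of $\cX\otimes_RR'$. The Galois group $G=\bmu_n$ acts on $\cY$, and therefore on the groups $H^j(\cY_k,\cO_{\cY_k})$.

Halle showed that the Brauer trace on $H^0-H^1$ is determined by $n$ and the combinatorial data (\cite{Hal}, Theorem 7.11). When $\gcd_v(m_v)=1$, the same holds for the irreducible characters of $H^1$; this is his main theorem (\cite{Hal}, Theorem 8.2). These characters govern Edixhoven's filtration $\{\cF^a\cJ_k\}$, where $\cJ$ is the N\'eron model of the Jacobian of $X$. Halle concluded that the jumps of the filtration depend only on the combinatorial data, and he bounded their denominators (\cite{Hal}, Corollaries 8.3 and 8.4).

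We reprove these four results as Theorem \ref{trace}, Theorem \ref{main} and Corollaries \ref{jumps} and \ref{denominators}. In \cite{Hal} it is assumed that $n$ is prime to every $m_v$, and that components with multiplicities divisible by $p$ are pairwise disjoint. We need neither assumption.

\subsection{Earlier proofs}
The proof in \cite{Hal} takes place on $\cY$. The singularities of the normalization are resolved explicitly by continued fractions, the $G$-action is followed through the charts, and the Lefschetz--Riemann--Roch formula is applied to each exceptional curve. The denominators are then bounded by passing to characteristic zero with Winters' existence theorem. Halle and Nicaise removed the assumption on $p$ by extending this local analysis (\cite{HN}, Theorem 6.3.1.3).

Eriksson, Halle and Nicaise found a second proof of the results on jumps, together with an explicit formula (\cite{EHN}, Theorem 5.4.1). They pass to differential forms by Grothendieck duality, develop logarithmic canonical sheaves on log regular models, and compare the resulting lattices under saturated base change. Kaya, Maex and Waeterschoot \cite{KMW} gave a short proof that the jumps are rational, using weight functions. As they point out, their method does not seem to give the formula in terms of the combinatorial data.

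The formula for the jumps and the removal of the assumptions are thus known. What we contribute is a shorter route to them.

\subsection{Action on cohomology}
Our computation takes place on $\cX$. For a real number $t\geq0$, put
\begin{equation}\label{Dt}
D_t=\lceil t\cX_k\rceil=\sum_v\lceil tm_v\rceil C_v,\qquad \cI_t=\cO_\cX(-D_t).
\end{equation}
We show that the eigenspace of $H^j(\cY_k,\cO_{\cY_k})$ for the character $\xi\mapsto\xi^{-i}$ is
$$H^j(\cX,\cI_{i/n}/\cI_{(i+1)/n}).$$
This rests on two brief lemmas about the morphism $q:\cY\to\cX$. One computes an integral closure, and the other shows that $R^1q_*\cO_\cY=0$. Since $H^0(\cY_k,\cO_{\cY_k})=k$ when $\gcd_v(m_v)=1$, it then remains only to evaluate the Euler characteristics $\chi(\cO_{D_t})$. For the filtration, the outcome is
$$\dim\cF^a\cJ_k=g-1+\chi(\cO_{\lceil a\cX_k\rceil})\qquad(a>0),$$
so the jumps can be read off without letting $n$ tend to infinity.

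Both lemmas are classical in nature. The first is the eigensheaf decomposition of a cyclic cover (cf.~\cite{EV}, \S3), which for complex degenerations goes back to Steenbrink \cite{Ste}. The second adapts the usual trace argument for the rationality of quotient singularities (cf.~\cite{KM}, Proposition 5.13). Rounded multiples of $\cX_k$ and the Riemann--Roch formula also appear in the last step of \cite{EHN}, on the dual side.

\section{N\'eron models and tame extensions}\label{prelim}

This section fixes notation and states the standard results that we quote.

\subsection{}
Let $\pi$ be a uniformizer of $R$ and $n$ a positive integer invertible in $R$. Put $R'=R[\pi']/(\pi'^n-\pi)$ and $S'=\Spec(R')$. The fraction field $K'$ of $R'$ is the unique extension of $K$ of degree $n$. Its Galois group $G=\bmu_n\subset R$ acts by $[\xi](\pi')=\xi\pi'$. We let $G$ act on functions, cohomology classes and tangent vectors by Galois conjugation.

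A finite dimensional $k[G]$-module $M$ is the direct sum of the subspaces
$$M_i=\{x\in M : [\xi](x)=\xi^{-i}x\text{ for all }\xi\in G\},\qquad 0\leq i<n.$$
The \emph{Brauer trace} of $\xi$ on $M$ is $\Tr_\beta(\xi\mid M)=\sum_i(\dim M_i)\,\xi^{-i}$, where, if $p>0$, roots of unity are lifted to the Witt vectors of $k$.

\subsection{}
The $G$-action on $\cX_{S'}$ lifts to the normalization and to its minimal desingularization $\cY$, by uniqueness of these. All we shall use is that $\cY$ is a regular, flat and proper $S'$-model of $X_{K'}$, that the $G$-action extends to it, and that the projection $X_{K'}\to X$ extends to a morphism
$$q:\cY\to\cX.$$
This morphism is proper, surjective and $G$-invariant. On function fields it gives the extension $K(X)\subset K'(X)=K(X)\otimes_KK'$, which is Galois with group $G$.

\subsection{Edixhoven's filtration}
Let $\cJ/S$ and $\cJ'/S'$ be the N\'eron models of the Jacobians of $X$ and $X_{K'}$. For $a=i/n\in[0,1]$, the closed subgroup scheme $\cF^a\cJ_k\subset\cJ_k$ is defined on $k$-algebras $\Lambda$ by
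$$\cF^a\cJ_k(\Lambda)=\ker\bigl(\cJ(\Lambda)\to\cJ'(\Lambda\otimes_RR'/(\pi'^i))\bigr).$$
As $n$ varies, these groups form a descending filtration indexed by $\ZZ_{(p)}\cap[0,1]$, with $\cF^0\cJ_k=\cJ_k$ and $\cF^1\cJ_k=0$ (\cite{Edi}, Section 5 and Remark 5.4.5).

Let $T$ be the tangent space of $\cJ'_k$ at the origin. By \cite{Edi}, Theorem 5.3, the quotient $\cF^{i/n}\cJ_k/\cF^{(i+1)/n}\cJ_k$ is the vector group $(T\otimes_k\pi'^iR'/\pi'^{i+1}R')^G$ if $0<i<n$. If $i=0$ it is $(\cJ'_k)^G$, which is smooth with tangent space $T^G$. Thus
\begin{equation}\label{edix}
\dim\cF^{i/n}\cJ_k-\dim\cF^{(i+1)/n}\cJ_k=\dim T_i\qquad(0\leq i<n).
\end{equation}
(In \cite{Edi} and \cite{Hal} the action on $T$ is the inverse of ours, and $T_i$ is written $T[i]$.)

A real number $t\in[0,1]$ is a \emph{jump} if the step function $a\mapsto\dim\cF^a\cJ_k$ drops at $t$, and the size of the drop is its \emph{multiplicity} (cf.~\cite{HN}, Section 6.1). The groups $\cF^a\cJ_k$ with $a>0$ are smooth and connected, so taking dimensions disregards only the component group of $\cJ_k$.

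\subsection{The Picard scheme}
Suppose that the multiplicities of the components of $\cY_k$ have greatest common divisor $1$. Then
\begin{equation}\label{raynaud}
H^0(\cY_k,\cO_{\cY_k})=k\qquad\text{and}\qquad H^1(\cY_k,\cO_{\cY_k})\cong T.
\end{equation}
The first statement is \cite{AW}, Lemma 2.6. The second comes from Raynaud's isomorphism $\Pic^0_{\cY/S'}\cong(\cJ')^0$ (\cite{BLR}, Theorems 9.5/4 and 8.4/1). That isomorphism is $G$-equivariant because it is so on the generic fibers.

\subsection{Regular surfaces}
If $B$ is a regular domain of dimension two, and $\cZ\to\Spec(B)$ is a proper birational morphism with $\cZ$ normal and integral, then
\begin{equation}\label{regular}
H^1(\cZ,\cO_\cZ)=0
\end{equation}
(\cite{Lip}, Proposition 1.2, applied to the local rings of $B$). We recall the reason. The scheme $\cZ$ is dominated by a scheme $\cZ'$ obtained from $\Spec(B)$ by successively blowing up closed points. Such blow-ups do not change the cohomology of the structure sheaf, and $H^1(\cZ,\cO_\cZ)$ injects into $H^1(\cZ',\cO_{\cZ'})$ because $\cZ$ is normal.

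\section{Direct images and eigenspaces}\label{direct}

We transfer the cohomology of $\cY_k$ to $\cX$, using the ideal sheaves $\cI_t$ of (\ref{Dt}).

\subsection{}
First we determine the direct images under $q$.

\begin{lemma}\label{invariants}
For every integer $i\geq0$, we have $(q_*(\pi'^i\cO_\cY))^G=\cI_{i/n}$ as subsheaves of the constant sheaf $K(X)$.
\end{lemma}
\begin{pf}
Let $U=\Spec(A)\subset\cX$ be open and non-empty. The ring $\cO_\cY(q^{-1}U)$ is finite over $A$ and integrally closed in $K'(X)$, so it is the integral closure of $A$ in $K'(X)$. An invariant section of $\pi'^i\cO_\cY$ over $q^{-1}U$ is therefore a function $f\in K(X)$ such that $f/\pi'^i$ is integral over $A$. Since $A$ is normal, this condition is equivalent to $f^n/\pi^i\in A$. For $f\neq0$, it says that $\mathrm{div}(f)\geq(i/n)\cX_k$ on $U$, or equivalently that $\mathrm{div}(f)\geq D_{i/n}$ on $U$.
\end{pf}

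\begin{lemma}\label{vanishing}
We have $R^jq_*\cO_\cY=0$ for all $j>0$.
\end{lemma}
\begin{pf}
The fibers of $q$ have dimension at most one, so only $j=1$ needs proof. Let $A$ be the local ring of $\cX$ at a closed point, and put $\cY_A=\cY\times_\cX\Spec(A)$. We must show that $H^1(\cY_A,\cO_{\cY_A})=0$.

As $\cX$ is an SNC-model, $\pi=u_0u_1^bu_2^c$ with $u_0$ a unit, $(u_1,u_2)$ a regular system of parameters of $A$, and $b,c\geq0$. The two-dimensional local ring $A[z_1,z_2]/(z_1^n-u_1,z_2^n-u_2)$ has maximal ideal $(z_1,z_2)$, so it is regular. Adjoining $z_0$ with $z_0^n=u_0$ is finite \'etale, and hence gives a product of regular domains. Let $B$ be one of the factors and $L$ its fraction field. By Kummer theory, $[L:K(X)]$ divides $n^3$. Sending $\pi'$ to $z_0z_1^bz_2^c$ embeds $K'(X)$ in $L$, and $d=[L:K'(X)]$ is invertible in $R$.

Let $h:\cZ\to\cY_A$ be the normalization of $\cY_A$ in $L$. It is finite, since $L/K'(X)$ is separable. The elements of $B$ are integral over $A$, so they are regular functions on $\cZ$. The resulting morphism $\cZ\to\Spec(B)$ is proper and birational, and (\ref{regular}) gives
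$$H^1(\cY_A,h_*\cO_\cZ)=H^1(\cZ,\cO_\cZ)=0.$$
Finally, as $\cY_A$ is normal, $d^{-1}\Tr_{L/K'(X)}$ exhibits $\cO_{\cY_A}$ as a direct summand of $h_*\cO_\cZ$.
\end{pf}

\subsection{}
Together, the two lemmas give the eigenspaces.

\begin{prop}\label{eigenspaces}
For $0\leq i<n$ and all $j$, there is an isomorphism
$$H^j(\cY_k,\cO_{\cY_k})_i\cong H^j(\cX,\cI_{i/n}/\cI_{(i+1)/n}).$$
\end{prop}
\begin{pf}
Put $\cQ=\pi'^i\cO_\cY/\pi'^{i+1}\cO_\cY$. Multiplication by $\pi'^i$ is an isomorphism $\cO_{\cY_k}\to\cQ$, and it identifies the left hand side with $H^j(\cY,\cQ)^G$.

The sheaves $\pi'^i\cO_\cY$ and $\pi'^{i+1}\cO_\cY$ are isomorphic to $\cO_\cY$. By Lemma \ref{vanishing}, it follows that $\cQ$ has no higher direct images and that
$$q_*\cQ=q_*(\pi'^i\cO_\cY)/q_*(\pi'^{i+1}\cO_\cY).$$
Since $n$ is invertible in $R$, taking $G$-invariants is exact and commutes with cohomology. Hence $H^j(\cY,\cQ)^G=H^j(\cX,(q_*\cQ)^G)$, and $(q_*\cQ)^G=\cI_{i/n}/\cI_{(i+1)/n}$ by Lemma \ref{invariants}.
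\end{pf}

\section{The trace formula}\label{traces}

\subsection{}
Let $\cV$ and $\cE$ be the sets of vertices and edges of the dual graph of $\cX_k$. A sum over $w\sim v$ has one term for each edge at $v$, with $w$ the other end of that edge. We write $\langle x\rangle=x-\lfloor x\rfloor$.

For $t\in[0,1)$, let $\cV_t=\{v\in\cV: tm_v\in\ZZ\}$, let $\cE_t$ be the set of edges with both ends in $\cV_t$, and put
\begin{equation}\label{et}
e(t)=\sum_{v\in\cV_t}\Bigl(1-g_v-\sum_{w\sim v}\langle-tm_w\rangle\Bigr)-|\cE_t|.
\end{equation}
The function $e$ depends only on the combinatorial data, and it vanishes for all but finitely many $t$.

\begin{lemma}\label{euler}
For $a\in[0,1]$, we have $\chi(\cO_{D_a})=\sum_{0\leq t<a}e(t)$.
\end{lemma}
\begin{pf}
Put $N_t=\sum_{v\in\cV_t}C_v$. There are exactly $\lceil am_v\rceil$ numbers $t\in[0,a)$ with $tm_v\in\ZZ$, so $D_a=\sum_{0\leq t<a}N_t$. Add the non-zero divisors $N_t$ one at a time, in increasing order of $t$. At each step there is an exact sequence
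$$0\to\cI_t|_{N_t}\to\cO_{D_t+N_t}\to\cO_{D_t}\to0,$$
so it suffices to show that $\chi(\cI_t|_{N_t})=e(t)$.

The curve $N_t$ is nodal, with $|\cE_t|$ nodes. Riemann--Roch on its normalization gives
$$\chi(\cI_t|_{N_t})=\sum_{v\in\cV_t}(1-g_v-D_t\cdot C_v)-|\cE_t|.$$
Now $\cX_k\cdot C_v=0$, and $D_t-t\cX_k=\sum_w\langle-tm_w\rangle C_w$ does not involve $C_v$ when $v\in\cV_t$. Therefore
\begin{equation}\label{degree}
D_t\cdot C_v=\sum_{w\sim v}\langle-tm_w\rangle\qquad(v\in\cV_t),
\end{equation}
as required.
\end{pf}

\subsection{}
We can now compute the virtual representation $H^0-H^1$.

\begin{thm}\label{trace}
For $0\leq i<n$, we have
\begin{equation}\label{virtual}
\dim H^0(\cY_k,\cO_{\cY_k})_i-\dim H^1(\cY_k,\cO_{\cY_k})_i=\sum_{\lfloor nt\rfloor=i}e(t).
\end{equation}
Consequently, for every $\xi\in\bmu_n$,
$$\sum_{j=0}^1(-1)^j\,\Tr_\beta(\xi\mid H^j(\cY_k,\cO_{\cY_k}))=\sum_{0\leq t<1}e(t)\,\xi^{-\lfloor nt\rfloor}.$$
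For given $n$ and $\xi$, this trace depends only on the combinatorial data of $\cX$.
\end{thm}
\begin{pf}
By Proposition \ref{eigenspaces}, the left hand side of (\ref{virtual}) equals
$$\chi(\cI_{i/n}/\cI_{(i+1)/n})=\chi(\cO_{D_{(i+1)/n}})-\chi(\cO_{D_{i/n}}).$$
By Lemma \ref{euler}, this is the sum of $e(t)$ over $i/n\leq t<(i+1)/n$.
\end{pf}

\begin{rmk}
For an edge $\varepsilon$ with ends $v$ and $w$, put $m_\varepsilon=\gcd(m_v,m_w)$. Substituting (\ref{et}) writes the trace as a sum of vertex and edge contributions:
$$\sum_{v\in\cV}\sum_{r=0}^{m_v-1}\Bigl(1-g_v-\sum_{w\sim v}\Bigl\langle-\frac{rm_w}{m_v}\Bigr\rangle\Bigr)\xi^{-\lfloor nr/m_v\rfloor}
-\sum_{\varepsilon\in\cE}\sum_{r=0}^{m_\varepsilon-1}\xi^{-\lfloor nr/m_\varepsilon\rfloor}.$$
In \cite{Hal}, Theorem 7.11, the same total is divided differently among the vertices and edges. The contributions there are defined as traces on the graded pieces of a $G$-stable filtration of $\cO_{\cY_k}$, so they sum to the total by additivity.
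\end{rmk}

\section{Characters and jumps}\label{characters}

From here on we impose the hypothesis under which Halle's main theorem is stated.

\begin{ass}\label{gcd}
The integers $m_v$ have greatest common divisor $1$.
\end{ass}

Define $\nu(0)=1-e(0)$, and $\nu(t)=-e(t)$ for $0<t<1$.

\subsection{}
The main theorem follows by removing $H^0$ from Theorem \ref{trace}.

\begin{thm}\label{main}
Let $\cX$ be an SNC-model of $X$ satisfying Assumption \ref{gcd}. Let $S'/S$ be a tame extension of any degree $n$, and let $\cY$ be the minimal desingularization of the normalization of $\cX_{S'}$. For $0\leq i<n$, the character $\xi\mapsto\xi^{-i}$ of $\bmu_n$ occurs in $H^1(\cY_k,\cO_{\cY_k})$ with multiplicity
$$\sum_{\lfloor nt\rfloor=i}\nu(t).$$
In particular, the irreducible characters of $\bmu_n$ in this representation, and their multiplicities, depend only on the combinatorial data of $\cX$.
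\end{thm}
\begin{pf}
For each $v$, choose a component of $\cY_k$ dominating $C_v$. Let $m'_v$ be its multiplicity and $r_v$ the ramification index of $q$ along it. Computing the order of $\pi=\pi'^n$ along this component gives $nm'_v=r_vm_v$. Since $K'(X)/K(X)$ is Galois of degree $n$, the index $r_v$ divides $n$, and so $m'_v$ divides $m_v$. Thus the multiplicities in $\cY_k$ have greatest common divisor $1$, and (\ref{raynaud}) holds. In particular $H^0(\cY_k,\cO_{\cY_k})=k$, with trivial action. Now apply (\ref{virtual}).
\end{pf}

\begin{cor}\label{jumps}
For every $a\in\ZZ_{(p)}\cap[0,1]$, we have
$$\dim\cF^a\cJ_k=\sum_{a\leq t<1}\nu(t),$$
and for $a>0$ this equals $g-1+\chi(\cO_{D_a})$. The jumps are therefore the numbers $t\in[0,1)$ with $\nu(t)\neq0$, and $\nu(t)$ is the multiplicity of $t$. They depend only on the combinatorial data of $\cX$, and not on $p$.
\end{cor}
\begin{pf}
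Choose $n$ invertible in $R$ with $na\in\ZZ$. We have just seen that (\ref{raynaud}) holds, so Theorem \ref{main} gives $\dim T_i=\sum_{\lfloor nt\rfloor=i}\nu(t)$. Summing (\ref{edix}) over $na\leq i<n$ yields the displayed formula. The case $a=0$ shows that $\sum_t\nu(t)=g$. For $a>0$, Lemma \ref{euler} gives $\sum_{t<a}\nu(t)=1-\chi(\cO_{D_a})$.
\end{pf}

A component $C_v$ is \emph{principal} if $g_v>0$ or if there are at least three edges at $v$.

\begin{cor}\label{denominators}
Let $\tilde n$ be the least common multiple of the $m_v$ with $C_v$ principal, taken to be $1$ if there are none. Then every jump has the form $i/\tilde n$ with $0\leq i<\tilde n$.
\end{cor}
\begin{pf}
Let $t\in(0,1)$ with $\tilde nt\notin\ZZ$; we show that $e(t)=0$. If $v\in\cV_t$, then $C_v$ is not principal. So $g_v=0$, and the sum in (\ref{degree}) has at most two terms. These terms lie in $[0,1)$ and their sum is an integer. This leaves two cases:
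\begin{enumerate}
\item[(i)] all terms vanish, and every neighbor of $v$ lies in $\cV_t$;
\item[(ii)] there are two non-zero terms with sum $1$, and no neighbor of $v$ lies in $\cV_t$.
\end{enumerate}
A neighbor of a vertex of type (i) is again of type (i). As the graph is connected, one such vertex would force $\cV_t=\cV$, and then $t\in\ZZ$ by Assumption \ref{gcd}. So every vertex of $\cV_t$ has type (ii). Hence $\cE_t$ is empty and every summand in (\ref{et}) is zero.
\end{pf}

\begin{ex}
In the genus $2$ fiber type $VI$, all components are rational. Only one is principal. It has multiplicity $4$, and its neighbors have multiplicities $3,2,2,1$. Thus
$$\nu(\tfrac14)=-1+\tfrac14+\tfrac12+\tfrac12+\tfrac34=1,\qquad
\nu(\tfrac34)=-1+\tfrac34+\tfrac12+\tfrac12+\tfrac14=1.$$
Since $g=2$, the jumps are $1/4$ and $3/4$. For every tame degree $n$, the characters of $H^1(\cY_k,\cO_{\cY_k})$ are $\xi^{-\lfloor n/4\rfloor}$ and $\xi^{-\lfloor 3n/4\rfloor}$. This agrees with \cite{Hal}, Example 8.7, which treats large $n\equiv1\pmod{12}$.
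\end{ex}

\subsection{Final remarks}
The passage from $\cY$ to $\cX$ uses the normal crossings hypothesis only in Lemma \ref{vanishing}, and there it cannot be dropped. On the minimal regular model of an elliptic curve of type $II$, the special fiber is a reduced cuspidal curve, so $\lceil a\cX_k\rceil=\cX_k$ for $0<a\leq1$. The expression $g-1+\chi(\cO_{D_a})$ would then place the jump at $0$, whereas it is at $1/6$.

Assumption \ref{gcd} plays no role in Sections \ref{direct} and \ref{traces}. It is needed to separate $H^1$ from $H^0$ and to compare $H^1$ with the N\'eron model, and we make no claim about the jumps when it fails.

\end{document}
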